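\documentclass[leqno,a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\scrP}{\mathscr P}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title{\normalsize\bfseries GROWTH GAPS AND RESISTANCE FOR SUBGROUPS\\ OF GROUPS WITH A CONSTRICTING ELEMENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Legaspi proved that, in a path system group with a constricting element, a divergent quasi-convex subgroup of infinite index has a smaller growth rate than the group. We bound the Poincar\'e series of an arbitrary subgroup, at the growth rate of the group, by the resistance of its Schreier graph. The bound holds for every proper action with a strongly contracting element, and for every geometric action of an acylindrically hyperbolic group. It replaces quasi-convexity by a necessary and sufficient condition. For geometric actions it gives a gap that is linear in the bottom of the spectrum, and the optimal gap in terms of the quasi-convexity constant. For general path system groups the criterion fails: every finitely generated group is the quotient of such a group by a divergent normal subgroup of full growth rate.
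\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a group acting by isometries on a geodesic metric space $X$ with a base point $o$. For $x\in G$ we write $|x|=|xo-o|$. The action is \emph{proper} if the sets $\Stab_G(o,r)=\{x\in G:|x|\le r\}$ are finite, and \emph{geometric} if it is also cobounded. The \emph{growth rate} and the \emph{Poincar\'e series} of a subgroup $H$ are
\[
\omega(H)=\limsup_{r\to\infty}\frac1r\log|H\cap\Stab_G(o,r)|,\qquad \scrP_H(s)=\sum_{h\in H}e^{-s|h|},
\]
and $H$ is \emph{divergent} if $\scrP_H(\omega(H))=\infty$. We ask two questions. Which subgroups satisfy $\omega(H)<\omega(G)$? How large is the difference?

For infinite index quasi-convex subgroups of hyperbolic groups, the inequality is due to F.~Dahmani, D.~Futer and D.~Wise \cite{DFW}. It was extended in \cite{Yang,CRSZ} and by X.~Legaspi \cite{Leg}, whose main theorem is our starting point: \emph{if $(G,X,\scrP)$ is a path system group with a constricting element, and $H$ is a divergent quasi-convex subgroup of infinite index with $\omega(H)<\infty$, then $\omega(H)<\omega(G)$.} The vocabulary is recalled in Section~\ref{sec:geometry}. Later work treats stable subgroups \cite{HL,Rag}. L.~Ding and W.~Yang \cite{DY} obtain a gap, in every word metric of an acylindrically hyperbolic group, for the elements of small displacement in an auxiliary action. All these results impose a geometric restriction on the set being counted.

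In hyperbolic spaces the right hypothesis is of a spectral nature. For geometric, and more generally strongly positively recurrent, actions one has $\omega(H)=\omega(G)$ exactly when $H$ is co-amenable \cite{Gri,CDS,CDST}. For covers of closed hyperbolic manifolds, divergence at the top exponent is governed by the recurrence of a random walk \cite{Rees,LS}. See \cite{Sta,Jae} for related results on shifts with H\"older potentials. We prove estimates of this kind in the two situations to which Legaspi applies his theorem.

For a finite set $S\subset G$ and $\phi\in\ell^2(G/H)$, put $\En_S(\phi)=\sum_{s\in S}\|s\phi-\phi\|^2$ and
\[
\lambda_S(H)=\inf\{\En_S(\phi):\|\phi\|=1\},\qquad R_S(H)=\sup\{\phi(H)^2:\En_S(\phi)\le1\}.
\]
These are the bottom of the spectrum of the Schreier graph and its resistance between the coset $H$ and infinity. Clearly $R_S(H)\le1/\lambda_S(H)$. The subgroup $H$ is \emph{co-amenable} if $\lambda_S(H)=0$ for every $S$. It is \emph{transient} if $R_S(H)<\infty$ for some $S$, that is, if simple random walk from the coset $H$ on some Schreier graph is transient.

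We begin with two applications, and then state the results behind them.

\paragraph{Proper actions with a strongly contracting element.} Here quasi-convexity can be replaced by a necessary and sufficient condition. No compactness or recurrence assumption is made on the action.

\begin{thm}\label{th:iff}
Let $G$ be a non-virtually cyclic group acting properly on a geodesic space with a strongly contracting element, and assume $\omega(G)<\infty$. For a divergent subgroup $H$,
\[
\omega(H)<\omega(G)\iff H\text{ is transient}\iff H\text{ is not co-amenable}.
\]
\end{thm}

Infinite index quasi-convex subgroups are never co-amenable (Proposition~\ref{prop:qc}). Divergence cannot be omitted, since a parabolic subgroup may have full growth rate \cite{DOP}.

\paragraph{Geometric actions.} Here divergence is not needed, and we find the size of the gap.

\begin{thm}\label{th:qc}
Let $(G,X,\scrP)$ be a path system group with a constricting element. Assume that the action is geometric and that $G$ is not virtually cyclic. There exists $c>0$ such that, for every $\eta\ge1$ and every infinite index subgroup $H$ whose orbit $Ho$ is $\eta$-quasi-convex,
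\[
\omega(G)-\omega(H)\ge\frac{c}{\eta\,|\Stab_G(o,\eta)|}.
\]
For the free group of rank two acting on its Cayley tree, this is optimal up to the value of $c$.
\end{thm}

By the examples in \cite[\S1]{Leg}, this applies to hierarchically quasi-convex subgroups of hierarchically hyperbolic groups with a Morse element, such as mapping class groups, in every word metric.

\paragraph{Main results.} We consider two hypotheses.
\begin{enumerate}[label=(\Alph*)]
\item $G$ is not virtually cyclic, it acts properly on $X$ with a strongly contracting element, and $\omega(G)<\infty$.
\item $G$ is acylindrically hyperbolic and acts geometrically on $X$.
\end{enumerate}
A non-virtually cyclic path system group with a constricting element is acylindrically hyperbolic \cite{Sis}, so (B) covers the setting of Theorem~\ref{th:qc}.

\begin{thm}\label{th:green}
Assume \textup{(A)} or \textup{(B)}. For every finite $S\subset G$ there exists $C$ such that every subgroup $H\le G$ satisfies
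\[
\scrP_H(\omega(G))\le C\,R_S(H).
\]
\end{thm}

\begin{thm}\label{th:gap}
Assume \textup{(B)}. For every finite $S\subset G$ there exists $c>0$ such that every subgroup $H\le G$ satisfies
\[
\omega(G)-\omega(H)\ge c\,\lambda_S(H).
\]
\end{thm}

It is natural to expect Theorem~\ref{th:iff} to hold for all path system groups with a constricting element. This is false, already for normal subgroups with a free quotient.

\begin{thm}\label{th:counter}
For every finitely generated group $\Gamma$ there exist a path system group $(G,X,\scrP)$ with a constricting element, where $G$ is free of finite rank and $X$ is geodesic, and a divergent normal subgroup $N$ such that $G/N\cong\Gamma$ and $\omega(N)=\omega(G)=1$.
\end{thm}

\begin{rem}
The linear dependence in Theorem~\ref{th:gap} is optimal for free groups, by Grigorchuk's formula \eqref{eq:grig}. We do not prove the reverse inequalities of Theorems~\ref{th:green} and~\ref{th:gap} for general actions. Legaspi's second theorem, on the growth of $G/H$, is not considered here.
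\end{rem}

\paragraph{Outline of the paper.} Section~\ref{sec:geometry} collects the geometric results that we quote. A coarse geometric hypothesis only yields a stationary process whose past and future are independent up to a bounded factor, with no rate of mixing. Section~\ref{sec:process} shows that such a process always has summable memory, and compares its Green function with that of simple random walk. Section~\ref{sec:criteria} turns this into criteria for growth, which Section~\ref{sec:alphabet} verifies under (A) and (B). For (B) we adapt an argument of Ding and Yang. Theorems~\ref{th:iff}--\ref{th:gap} are proved in Section~\ref{sec:growth}, and Theorem~\ref{th:counter} in Section~\ref{sec:counter}. The letters $C$ and $c$ denote positive constants that may change from line to line and never depend on $H$.

\section{Path systems and standard paths}\label{sec:geometry}

\paragraph{Path system groups.} We follow \cite{Sis,Leg}. A \emph{path system group} $(G,X,\scrP)$ consists of a proper action of $G$ on $X$ and a $G$-invariant family $\scrP$ of paths with three properties. It is closed under subpaths. It joins any two points. There are $\mu,\nu$ such that a path of $\scrP$ from $p$ to $p'$ has length at most $\mu|p-p'|+\nu$.

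A subset is \emph{$\eta$-quasi-convex} if its $\eta$-neighbourhood contains every path of $\scrP$ with endpoints in it. A subgroup is quasi-convex if one of its orbits is. A subset $A$ is \emph{$\delta$-constricting} if there is a map $\pi_A\colon X\to A$ that moves the points of $A$ by at most $\delta$ and has the following property: if $|\pi_A(p)-\pi_A(p')|>\delta$, then every path of $\scrP$ from $p$ to $p'$ passes within $\delta$ of $\pi_A(p)$ and of $\pi_A(p')$. An element $g$ of infinite order is \emph{constricting} if $\langle g\rangle$ acts coboundedly on a constricting subset. It is \emph{strongly contracting} if and only if it is constricting for the system of all geodesics \cite[Proposition~2.9]{ACT}.

\begin{prop}[{\cite[\S\S2, 6, 7]{Leg}}]\label{prop:facts}
A constricting element $g$ has positive stable translation length. The group $\langle g\rangle$ has finite index in a subgroup $E$ such that $A=Eo$ is constricting and has stabiliser $E$. There are $\delta,\theta$ and $\delta$-constricting maps $\pi_Y$ onto the translates $Y$ of $A$ such that, for $x\in G$, $p\in X$ and $Y\ne Y'$:
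\begin{enumerate}[label=\textup{(\arabic*)}]
\item $|\pi_{xY}(xp)-x\pi_Y(p)|\le\theta$;
\item $\diam\pi_Y(Y')\le\theta$;
\item $\min\{d(\pi_Y(p),\pi_Y(Y')),\ d(\pi_{Y'}(p),\pi_{Y'}(Y))\}\le\theta$.
\end{enumerate}
\end{prop}

\paragraph{Standard paths.} Under (A), take $g,E,A$ as above, and let $\mathbf Y$ be the set of translates of $A$. We make the projections equivariant by replacing $\pi_Y(Y')$ with $\bigcup_{x\in G}x^{-1}\pi_{xY}(xY')$. Put $d^\pi_Y(Y',Y'')=\diam(\pi_Y(Y')\cup\pi_Y(Y''))$. For a larger $\theta$, the projection axioms of \cite{BBF} hold:
\begin{itemize}
\item $\diam\pi_Y(Y')\le\theta$, and $\min\{d^\pi_Y(Y',Y''),d^\pi_{Y'}(Y,Y'')\}\le\theta$;
\item given $Y'$ and $Y''$, only finitely many $Y$ satisfy $d^\pi_Y(Y',Y'')>\theta$.
\end{itemize}
The last point follows from properness, because such a $Y$ comes close to a fixed geodesic from $Y'$ to $Y''$.

Under (B), let $g$ be a loxodromic WPD element for an action on a hyperbolic space \cite{Osin}, let $E$ be the maximal virtually cyclic subgroup containing $g$, and let $A$ be an $E$-orbit in that space. The set $\mathbf Y$ of translates of $A$, with coarse nearest-point projections, satisfies the same axioms \cite{BBF,DGO}.

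In both cases, \cite[Theorem~4.1]{BBFS} gives $G$-invariant symmetric functions $d_Y$ that satisfy the triangle inequality and differ from $d_Y^\pi$ by a bounded amount. Fix a large $\Theta$. The \emph{standard path} $[Y',Y'']$ is a finite sequence of distinct vertices. It consists of $Y'$, the $Y$ with $d_Y(Y',Y'')>\Theta$ in a canonical order, and $Y''$. Its reverse is $[Y'',Y']$, and $[Y,Y]$ is a single vertex. Its \emph{edges} are the ordered pairs of consecutive vertices. By \cite[Proposition~2.3, Lemma~2.4, Corollary~2.5, Lemma~3.6]{BBFS}:
\begin{enumerate}[label=(S\arabic*)]
\item Subpaths of standard paths are standard.
\item If $Y_i\ne Y_{i+1}$ and $d_{Y_i}(Y_{i-1},Y_{i+1})>\Theta$ for all $i$, then $Y_0,\dots,Y_n$ lie in this order on $[Y_0,Y_n]$.
\item For every $Y$, the path $[Y',Y'']$ is the concatenation of an initial subpath of $[Y',Y]$, at most three edges, and a terminal subpath of $[Y,Y'']$.
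\end{enumerate}
We add two observations.
\begin{enumerate}[label=(S\arabic*),start=4]
\item The stabiliser of a pair of distinct vertices is finite. Some power $k$ of $g$ satisfies $d_A(Y,k^iY)>2\Theta$ for all $Y\ne A$ and $i\ne0$.
\item The path $[A,xA]$ has at most $C(|x|+1)$ vertices, and $|E\cap\Stab_G(o,r)|\le C(r+1)$.
\end{enumerate}
Indeed, an element that fixes $A$ and $Y$ preserves the bounded set $\pi_A(Y)$, and $E$ acts properly on $A$. The assertions on $k$ and on $E$ hold because $g$ has positive translation length. Under (A), every vertex of $[A,xA]$ contains an orbit point near a geodesic from $o$ to $xo$, and there are $O(|x|+1)$ such points. Under (B), use (S3) and the Milnor--Schwarz lemma.

\section{Quasi-Bernoulli processes}\label{sec:process}

\begin{conv}
In this section $(\xi_n)_{n\in\mathbb Z}$ is a stationary process with values in a countable set $\Sigma$. For a word $\mathsf u$ of length $n$, let $m(\mathsf u)$ be the probability that $(\xi_1,\dots,\xi_n)=\mathsf u$. We assume that the process is \emph{quasi-Bernoulli}: every $m(\mathsf u)$ is positive, and there is $K$ such that
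\[
K^{-1}\le\frac{m(\mathsf u)m(\mathsf v)}{m(\mathsf{uv})}\le K\quad\text{for all words }\mathsf u,\mathsf v.
\]
Norms of random variables are $L^2$ norms.
\end{conv}

For $v\in\ell^2(G/H)$ put $\|v\|_S=\sup\{\langle v,\phi\rangle:\En_S(\phi)\le1\}\in[0,\infty]$. Our goal is the following comparison.

\begin{prop}\label{prop:process}
Assume that $\Sigma$ is a generating subset of $G$. For every finite $S\subset G$ there exists $C$ such that, for every $H\le G$ and every non-negative $v\in\ell^2(G/H)$,
\[
\sum_{n\ge0}\E\langle\xi_1\cdots\xi_nv,v\rangle\le C\|v\|_S^2 .
\]
\end{prop}

Processes of this type also arise as equilibrium states of quasi-morphisms \cite{CR}. Lemma~\ref{lem:memory} plays the role of the condition of Maxwell and Woodroofe \cite{MW}, and, as in their work, it is combined with a martingale decomposition of the resolvent.

\subsection{Summable memory}

Write $\xi_{a,b}=(\xi_{a+1},\dots,\xi_b)$, and let $\F_{a,b}$ be the $\sigma$-algebra it generates. For $a\le t\le b$ put
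\[
f_{a,b}(t)=\frac{m(\xi_{a,t})\,m(\xi_{t,b})}{m(\xi_{a,b})}\in[K^{-1},K].
\]
Summing over the extensions of a word shows that $f_{a,b}(t)$ is a martingale as $[a,b]$ grows. Hence it has a limit $f(t)$, and $f_{a,b}(t)=\E(f(t)\mid\F_{a,b})$.

Let $\iota_k\ge0$ be the mutual information of $\xi_0$ and $\xi_k$, conditioned on the letters between them. By the chain rule,
\[
I(a,b):=-\E\log f_{-a,b}(0)=\sum_{i=1}^a\sum_{j=1}^b\iota_{i+j-1}\le\log K .
\]
In particular $\epsilon(N)=(N\sum_{k>N}\iota_k)^{1/2}$ is bounded. For all $a,n$ and $b\ge N$,
\begin{equation}\label{eq:I}
I(a,N+n)-I(a,N)\le\frac nN\epsilon(N)^2,\qquad I(n,b)-I(n,N)\le\frac nN\epsilon(N)^2 .
\end{equation}
Taylor's formula for $\log$ on $[K^{-1},K]$ and the martingale property give, for $a\le a'$ and $b\le b'$,
\begin{equation}\label{eq:L2}
\|f_{-a',b'}(0)-f_{-a,b}(0)\|^2\asymp I(a',b')-I(a,b),
\end{equation}
with constants depending only on $K$.

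The joint law of the past and the future is at least $K^{-1}$ times the product of its marginals. Applying Cauchy--Schwarz to the difference gives
\begin{equation}\label{eq:rho}
|\E(YY')|\le\rho\|Y\|\|Y'\|,\qquad\rho=1-K^{-1},
\end{equation}
for a centred function $Y$ of the past and a centred function $Y'$ of the future. Let $\mathcal G_1,\dots,\mathcal G_r$, with $r=2^j$, be generated by disjoint intervals of letters. Splitting in halves gives $\|\sum Y_i\|^2\le(1+\rho)^j\sum\|Y_i\|^2$ for centred $\mathcal G_i$-measurable $Y_i$. Fix $r$ so that $(1+\rho)^j\le r/16$. Then, for such $Y_i$ and every centred $Y$,
\begin{equation}\label{eq:avg}
\Big\|\frac1r\sum_iY_i\Big\|\le\frac14\max_i\|Y_i\|,\qquad\min_i\|\E(Y\mid\mathcal G_i)\|\le\frac14\|Y\|.
\end{equation}
For the second inequality, take $Y_i=\E(Y\mid\mathcal G_i)$ and note that $\sum\|Y_i\|^2=\E(Y\sum Y_i)$.

\begin{lem}\label{lem:memory}
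$\sum_{j\ge0}\epsilon(2^j)<\infty$.
\end{lem}

\begin{proof}
The oscillation of $\log f$ on an interval increases with the interval and is bounded. We will bound $\epsilon$ by its increments. Let $L$ be a power of two, to be chosen at the end. In this proof $C$ depends only on $K$. For an integer interval $J=[a,b]$ of length $n=b-a$, put $N=Ln$ and
\[
O_J=\osc_{t\in J}\log f(t),\qquad M_J=\max_{t\in J}f(t),\qquad\mathcal G_J=\F_{a-8N,b+8N}.
\]

\emph{Step 1: locality.} Let $a'\le a-N$ and $b'\ge b+N$. Up to a term that does not depend on $t\in J$,
\[
\log f_{a',b'}(t)-\log f_{a-N,b+N}(t)=-\log f_{a',t}(a-N)-\log f_{t,b'}(b+N).
\]
Now $f_{a',t}(a-N)$ is a martingale in $t$, and $f_{t,b'}(b+N)$ is a reversed martingale. Apply Doob's inequality, \eqref{eq:L2} and \eqref{eq:I}, and let $a'\to-\infty$ and $b'\to\infty$. We obtain
\begin{equation}\label{eq:local}
\Big\|\osc_{t\in J}\big(\log f(t)-\log f_{a-N,b+N}(t)\big)\Big\|\le\alpha(n):=CL^{-1/2}\epsilon(Ln).
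\end{equation}
In particular $\|O_J-\E(O_J\mid\mathcal G_J)\|\le\alpha(n)$.

\emph{Step 2: the oscillation.} Put $Q=32Lr$. An interval $J'$ of length $Qn$ contains intervals $J_1,\dots,J_r$ of length $n$ for which the $\mathcal G_{J_i}$ are generated by disjoint intervals of letters. Let $\sigma(n)=\|O_J-\E O_J\|$ and $\Delta(n)=\E O_{J'}-\E O_J\ge0$. We have $O_{J_i}\le O_{J'}$ for every $i$. Condition this on $\mathcal G_{J_i}$, for the $i$ given by the second inequality of \eqref{eq:avg}. This gives
\[
\|(O_{J}-\E O_{J})_+\|\le\alpha(n)+\tfrac14\sigma(Qn)+\Delta(n).
\]
Averaging over $i$ instead, and using the first inequality of \eqref{eq:avg}, gives
\[
\|(O_{J'}-\E O_{J'})_-\|\le\alpha(n)+\tfrac14\sigma(n)+\Delta(n).
\]
For a bounded function $\psi$ write $[\psi]=\sum_{j\le T}\psi(2^j)$. Replacing $\psi(n)$ by $\psi(2^in)$, for a fixed $i$, changes $[\psi]$ by $O(1)$. Here and below $O(1)$ may depend on $L$ but not on $T$. The sum $[\Delta]$ telescopes, so it is $O(1)$. Thus $[\sigma]\le2[\alpha]+\frac12[\sigma]+O(1)$, and $[\sigma]\le4[\alpha]+O(1)$.

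\emph{Step 3: the maximum.} We have $0\le M_{J'}-M_{J_i}\le K(O_{J'}-O_{J_i})$. Let $\tau(n)=\|\E(M_J\mid\mathcal G_J)-\E M_J\|$. Since $\mathcal G_{J_i}\subset\mathcal G_{J'}$, we can apply \eqref{eq:avg} to $\E(M_{J'}\mid\mathcal G_{J'})-\E M_{J'}$ and get
\[
\tau(n)\le\tfrac14\tau(Qn)+K\big(\sigma(n)+\sigma(Qn)+\Delta(n)\big).
\]
Hence $[\tau]\le C[\alpha]+O(1)$.

\emph{Step 4: conclusion.} Take $J=[0,n]$. By \eqref{eq:local}, $f(0)/M_J$ is within $\alpha(n)$ in $L^2$ of an $\F_{-2N,2N}$-measurable variable $Y$ with values in $[0,1]$. So $f(0)$ is within $K\alpha(n)$ of $YM_J$. Conditioning on $\F_{-2N,2N}$ and on $\F_{-8N,8N}$, both contained in $\mathcal G_J$, shows that $f_{-2N,2N}(0)$ and $f_{-8N,8N}(0)$ are within $K\alpha(n)+\tau(n)$ of $Y\,\E M_J$. By \eqref{eq:L2},
\[
\epsilon(4N)^2-\tfrac12\epsilon(8N)^2=4N\!\!\sum_{4N<k\le8N}\!\!\iota_k\le I(8N,8N)-I(2N,2N)\le C(\alpha(n)+\tau(n))^2 .
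\]
Therefore $\epsilon(4N)\le2^{-1/2}\epsilon(8N)+C(\alpha(n)+\tau(n))$. Summing,
\[
[\epsilon]\le C[\alpha]+O(1)\le CL^{-1/2}[\epsilon]+O(1).
\]
For large $L$ this bounds $[\epsilon]$ independently of $T$.
\end{proof}

\subsection{The resolvent}

\begin{proof}[Proof of Proposition~\ref{prop:process}]
Let $0<z<1$ and let $T$ denote the shift. Put
\[
\Psi=\sum_{n\ge0}z^n\xi_1\cdots\xi_nv,\qquad\phi=\E\Psi,\qquad\Gamma=\langle\phi,v\rangle\ge\|v\|^2,
\]
and $\Phi_n=\E(\Psi\mid\F_{-n,0})$, $\Psi_n=\E(\Psi\mid\F_{0,n})$, $D_n=\|\Psi_n-\phi\|$. We will show that $\En_S(\phi)\le C\Gamma$, with $C$ independent of $z$.

Since $\Psi=v+z\xi_1(\Psi\circ T)$, the conditional expectation of $z\xi_1(\Phi_n\circ T)$ given $\F_{1-n,0}$ is $\Phi_{n-1}-v$. Their difference $\Delta_n$ therefore satisfies
\[
\|\Delta_n\|^2=z^2\|\Phi_n\|^2-\|\Phi_{n-1}-v\|^2\le\|\Phi_n\|^2-\|\Phi_{n-1}\|^2+2\Gamma .
\]
Moreover $\Psi_n-\Psi_{n-1}=z^{n-1}\xi_1\cdots\xi_{n-1}(\Delta_n\circ T^{n-1})$. These increments are orthogonal, so
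\begin{equation}\label{eq:D}
D_n^2\le\|\Phi_n-\phi\|^2+2n\Gamma .
\end{equation}

Given $\xi_{-n,0}=\mathsf u$, the law of $\xi_{0,N}$ has density $\Lambda_N^{\mathsf u}=m(\mathsf u\,\xi_{0,N})/(m(\mathsf u)m(\xi_{0,N}))$, which is a bounded martingale in $N$. Hence, on this event,
\[
\Phi_n-\phi=\E(\Psi_n-\phi\mid\F_{-n,0})+\sum_{N=n,2n,4n,\dots}\E\big((\Psi_{2N}-\Psi_N)(\Lambda^{\mathsf u}_{2N}-\Lambda^{\mathsf u}_N)\big).
\]
The first term has norm at most $\rho D_n$, by \eqref{eq:rho} applied to each coordinate. By \eqref{eq:L2} and \eqref{eq:I},
\[
\sum_{\mathsf u}m(\mathsf u)\|\Lambda^{\mathsf u}_{2N}-\Lambda^{\mathsf u}_N\|^2\le K\Big\|\frac1{f_{-n,2N}(0)}-\frac1{f_{-n,N}(0)}\Big\|^2\le C\frac nN\epsilon(N)^2 .
\]
Put $d_j=2^{-j/2}D_{2^j}$. For $n=2^j$, Cauchy--Schwarz now gives
\begin{equation}\label{eq:Phi}
\|\Phi_n-\phi\|\le\rho D_n+C\sqrt n\sum_{i\ge j}\epsilon(2^i)d_{i+1}.
\end{equation}
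With \eqref{eq:D} we obtain $(1-\rho)d_j\le\sqrt{2\Gamma}+C\sum_{i\ge j}\epsilon(2^i)d_{i+1}$. The sequence $(d_j)$ is bounded because $\Psi$ is. By Lemma~\ref{lem:memory} there is $j_0$, depending only on the process, such that $\sup_{j\ge j_0}d_j\le C\sqrt\Gamma$. Since $D_n$ is non-decreasing, $d_j\le C\sqrt\Gamma$ for all $j$. Then \eqref{eq:Phi} gives $\|\Phi_1-\phi\|\le C\sqrt\Gamma$.

Finally, $\Psi_1=v+z\xi_1(\Phi_1\circ T)$ and $(1-z)\|\phi\|\le\|v\|\le\sqrt\Gamma$. Thus
\[
\|\xi_1\phi-\phi\|\le D_1+\|\Phi_1-\phi\|+2\|v\|\le C\sqrt\Gamma .
\]
Every letter has positive probability and $\Sigma$ generates $G$, so $\En_S(\phi)\le C\Gamma$. It follows that $\Gamma\le\|v\|_S\sqrt{C\Gamma}$. We conclude by letting $z\to1$.
\end{proof}

\section{Growth estimation criteria}\label{sec:criteria}

\begin{conv}
In this section $G$ acts properly on $X$ and $\omega=\omega(G)$ is finite. We put $w(x)=e^{-\omega|x|}$. For $\Sigma\subset G$, let $\Sigma^n$ be the set of products of $n$ elements of $\Sigma$, and let $\Sigma^*=\bigcup_{n\ge0}\Sigma^n$.
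\end{conv}

\begin{df}
A generating subset $\Sigma$ of $G$ is an \emph{alphabet} if the sets $\Sigma^n$, $n\ge1$, are pairwise disjoint and there is $q\ge1$ such that every element of $\Sigma^n$ is the product of exactly $q^{n-1}$ words of length $n$. An alphabet is \emph{admissible} if the following hold.
\begin{enumerate}[label=(AA\arabic*),leftmargin=*]
\item $|x|+|y|\le|xy|+C$ for all $x,y\in\Sigma^*$.
\item There is a symmetric function $\chi\ge0$ on $G$ with $w\le\chi*(w\one_{\Sigma^*})*\chi$. Either $\chi$ has finite support, or the action is geometric and $\sum_x(1+|x|)\chi(x)<\infty$.
\end{enumerate}
\end{df}

\begin{lem}\label{lem:kraft}
Every alphabet satisfies $\sum_{x\in\Sigma^n}w(x)\le q$ for all $n\ge1$.
\end{lem}

\begin{proof}
Let $Z_n(s)=q^{-1}\sum_{x\in\Sigma^n}e^{-s|x|}$. This is the sum of $q^{-n}e^{-s|a_1\cdots a_n|}$ over all words $(a_1,\dots,a_n)$, so $Z_{n+n'}(s)\ge Z_n(s)Z_{n'}(s)$. For $s>\omega$ the sequence is summable, which forces $Z_n(s)\le1$. Let $s$ decrease to $\omega$.
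\end{proof}

\begin{prop}\label{prop:criterion}
Assume that $G$ has an admissible alphabet. For every finite $S\subset G$ there exists $C$ such that, for every $H\le G$ and every non-negative $v\in\ell^2(G/H)$,
\[
\sum_{x\in G}w(x)\langle xv,v\rangle\le C\|v\|_S^2 .
\]
\end{prop}

\begin{proof}
We start with the usual construction of a Gibbs state. For a word $\mathsf u=(a_1,\dots,a_n)$ put $W(\mathsf u)=q^{-n}w(a_1\cdots a_n)$. By (AA1), $W(\mathsf{uv})\asymp W(\mathsf u)W(\mathsf v)$. By Fekete's lemma $Z_n(\omega)\asymp z^n$ for some $z>0$, and $z\le1$ by Lemma~\ref{lem:kraft}. Choose a word of length $N$ with probability proportional to $W$. A word $\mathsf u$ of length $n$ occurs at any given position with probability $\asymp z^{-n}W(\mathsf u)$. Average over the positions and pass to a subsequence as $N\to\infty$. No mass is lost, by dominated convergence. We obtain a stationary process with $m(\mathsf u)\asymp z^{-n}W(\mathsf u)$. It is quasi-Bernoulli, and $W\le Cm$.

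Put $v'=\sum_x\chi(x)\,xv$. By (AA2) and Proposition~\ref{prop:process}, for any fixed finite $S'\subset G$,
\[
\sum_{x\in G}w(x)\langle xv,v\rangle\le\sum_{y\in\Sigma^*}w(y)\langle yv',v'\rangle\le C\sum_{n\ge0}\E\langle\xi_1\cdots\xi_nv',v'\rangle\le C\|v'\|_{S'}^2 .
\]
Now $\langle xv,\phi\rangle\le\|v\|_S\,\En_{xSx^{-1}}(\phi)^{1/2}$. If $\chi$ has finite support, let $S'$ contain $xSx^{-1}$ whenever $\chi(x)>0$. Otherwise let $S'$ generate $G$, so that $\En_{xSx^{-1}}\le C(1+|x|)^2\En_{S'}$. In both cases $\|v'\|_{S'}\le C\|v\|_S$.
\end{proof}

The second criterion is the analogue of a standard estimate in percolation theory, compare \cite{Hut}.

\begin{prop}\label{prop:taylor}
Assume that the action is geometric, and let $\mathsf A$ be the operator $\sum_xw(x)\,x$ on $\ell^2(G/H)$. There exists $c>0$ such that $\scrP_H(\omega-t)<\infty$ whenever $0\le t<c/\|\mathsf A\|$.
\end{prop}

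\begin{proof}
Let every point of $X$ be within $D\ge1$ of $Go$. Cut a geodesic from $o$ to $xo$ at times $t_1\le\dots\le t_n$, and approximate the cut points by orbit points. This gives $x=y_0\cdots y_n$ with $\sum|y_i|\le|x|+2Dn$. The factorisation confines each $t_i$ to an interval of length $2D$. The set of all $(t_i)$ has volume $|x|^n/n!$, so
\[
\frac{|x|^n}{n!}\,w(x)\le(2De^{2\omega D})^n\,w^{*(n+1)}(x).
\]
Multiply by $t^n$ and sum over $n\ge0$ and $x\in H$. We get $\scrP_H(\omega-t)\le\sum_n(2De^{2\omega D}t)^n\|\mathsf A\|^{n+1}$.
\end{proof}

\section{Finding an admissible alphabet}\label{sec:alphabet}

\begin{conv}
In this section we assume (A) or (B), and keep $\mathbf Y$, $A$, $E$ and $k$ from Section~\ref{sec:geometry}.
\end{conv}

\begin{prop}\label{prop:alphabet}
The group $G$ has an admissible alphabet.
\end{prop}

\subsection{Gates}

Choose $B=bA$ so that $[A,B]$ is a single edge. Let $F$ be the finite group that fixes both $A$ and $B$. A \emph{gate} is an edge of the form $x(A,B)=(xA,xB)$. It determines $x$ up to right multiplication by $F$. Let $n(x)$ be the number of gates among the edges of $[A,xA]$. By (S3), $n(xy)\le n(x)+n(y)+3$.

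Let $\cS$ be the set of $x\in G$ such that $[A,xB]$ has first edge $(A,B)$ and last edge $x(A,B)$. For $x\in\cS$ and $n=n(x)$, we list the gates of $[A,xB]$ in order as $x_j(A,B)$, $0\le j\le n$, with $x_0=1$ and $x_n=x$.

\begin{lem}\label{lem:gates}
The set $\Sigma=\{x\in\cS:n(x)=1\}$ is an alphabet, with $\Sigma^n=\{x\in\cS:n(x)=n\}$ for $n\ge1$. There is a finite set $P$ such that $G=P\Sigma^*P$.
\end{lem}

\begin{proof}
Let $x,y\in\cS$. The paths $[A,xB]$ and $x[A,yB]$ overlap in the edge $x(A,B)$. By (S1) and (S2), their union is $[A,xyB]$. So $xy\in\cS$ and $n(xy)=n(x)+n(y)$. Conversely, by (S1), the \emph{factor} $x_i^{-1}x_j$ lies in $\cS$ for $i\le j$, and $n(x_i^{-1}x_j)=j-i$. Thus the words with product $x$ correspond to the choices of $x_1,\dots,x_{n-1}$. There are $|F|^{n-1}$ of them.

Put $l=bkb^{-1}$ and let $x\notin bE$, so that $xA\ne B$. By (S4) and the triangle inequality, the sequence $l^{-i}A,\ B,\ xA,\ xk^jB$ satisfies the hypothesis of (S2) once we exclude at most one value of $i$ and one value of $j$. For the remaining values, $l^ixk^j\in\Sigma^*$. If $x\in bE$, then $xb\notin bE$. This provides $P$. It also shows that $\langle\Sigma\rangle$ contains $k$, $l$ and the complement of $bE$. As $E$ has infinite index, $\langle\Sigma\rangle=G$.
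\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alphabet} under \textup{(A)}]
Lemma~\ref{lem:gates} gives (AA2) with $\chi$ of finite support. Let $x,y\in\Sigma^*$ be non-trivial. Then $xA$ and $xB$ are interior vertices of $[A,xyB]$. Since $xA$ is constricting, a geodesic from $o\in A$ to $xybo\in xyB$ passes uniformly close to $\pi_{xA}(xyB)$. Since $d_{xB}(xA,xyB)>\Theta$, this set is uniformly close to $\pi_{xA}(xB)=x\pi_A(B)$, hence to $xo$. This proves (AA1).
\end{proof}

\subsection{Elements with few gates}

For the rest of the section we assume (B). Let every point of $X$ be within $D\ge1$ of $Go$. A geodesic may now stay far from some of the gates, and we will pass to a submonoid of $\cS$. The two lemmas of this subsection are versions of the recurrence statement, the anchored length estimate and the growth gap of Ding and Yang \cite{DY}. We give proofs because we count a single orbit of oriented edges and allow any geometric action.

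A gate $u(A,B)$ is \emph{$h$-close} to a point $p$ if $uFo$ lies in the ball of radius $h$ about $p$. It is $h$-close to a path if it is $h$-close to one of its points. The number of gates $h$-close to a point is bounded in terms of $h$. We always take $h\ge\max_{f\in F}|f|$.

\begin{lem}\label{lem:close}
For every $\varepsilon>0$ there exists $h$ with the following property. Let $\gamma$ be a path of length $\ell$ from $xo$ to $x'o$. All but at most $\varepsilon\ell$ of the gates of $[xA,x'A]$ are $h$-close to points of $\gamma$, and these points can be chosen in non-decreasing order.
\end{lem}

\begin{proof}
Cut $\gamma$ into pieces of length at most $3/\varepsilon$, using at most $\varepsilon\ell/3$ cuts. Approximate the cut points by orbit points. We obtain $z_0=x,\dots,z_r=x'$ such that the $z_{i-1}^{-1}z_i$ lie in a finite set depending only on $\varepsilon$. By (S3) and induction, all but $3(r-1)$ edges of $[xA,x'A]$ lie on the paths $[z_{i-1}A,z_iA]$, with $i$ non-decreasing. If $u(A,B)$ lies on $[z_{i-1}A,z_iA]$, then $z_{i-1}^{-1}u$ belongs to a finite set depending only on $\varepsilon$.
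\end{proof}

\begin{lem}\label{lem:few}
There exists $\varepsilon_0>0$ such that, for every $C_1$, the sum of $(1+|x|)w(x)$ over the $x\in G$ with $n(x)\le\varepsilon_0|x|+C_1$ is finite.
\end{lem}

\begin{proof}
Let $G_N=\{x:N\le|x|<N+1\}$. For $x\in G_N$, fix a geodesic $\gamma$ from $o$ to $xo$ and elements $x(0)=1,\dots,x(N)=x$ with $|x(t)o-\gamma(t)|\le D$. Given integers $0=t_0<\dots<t_m=N$, put $y_i=x(t_{i-1})^{-1}x(t_i)$ and $A_i=x(t_i)A$. We claim that for every $\varepsilon>0$ there is $M\ge1$ such that
\begin{equation}\label{eq:anchor}
\sum_in(y_i)\le n(x)+\varepsilon N+Mm .
\end{equation}

Call a gate \emph{exceptional} if it or its reverse is one of the three edges left out by (S3) for some ordering of some triple $A,A_{i-1},A_i$. There are $O(m)$ such gates. Let $e$ be a non-exceptional gate of $[A_{i-1},A_i]$. It lies on $[A_{i-1},A]$ or on $[A,A_i]$. Apply (S3) repeatedly, decreasing $i$ in the first case and increasing it in the second. We find that $e$ lies on $[A,xA]$, or that its reverse lies on some $[A_{j-1},A_j]$ with $j\ne i$.

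An \emph{incidence} is a pair $(i,e)$ where $e$ is a gate and $e$ or its reverse lies on $[A_{i-1},A_i]$. It is \emph{near} if $e$ is $h$-close to $\gamma([t_{i-1},t_i])$, and \emph{far} otherwise. By Lemma~\ref{lem:close}, used in both directions, we can choose $h$ so that at most $\varepsilon N/2$ incidences are far. Since $\gamma$ is a geodesic, a gate has at most $2h+3$ near incidences, and if it has two then it is $3h$-close to some $\gamma(t_i)$. So the gates that are exceptional or have two near incidences account for at most $Mm$ near incidences. Any other near incidence counted in $\sum n(y_i)$ is the only near incidence of its gate, and this gate lies on $[A,xA]$ or has a far incidence. This proves \eqref{eq:anchor}.

By Lemmas~\ref{lem:kraft} and~\ref{lem:gates}, $\sum_{y\in G}w(y)e^{-\beta n(y)}\le C/\beta$ for $0<\beta\le1$. The sequence $(y_i)$ determines $x$, and it leaves at most $4D+1$ values for each $t_i-t_{i-1}$. Also $\sum|y_i|\le N+2Dm$. Summing over $x$ and $(t_i)$, we get
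\[
\binom{N-1}{m-1}\sum_{x\in G_N}w(x)e^{-\beta n(x)}\le e^{\beta(\varepsilon N+Mm)}\Big(\frac{C_0}\beta\Big)^m,
\]
where $C_0\ge1$ does not depend on $\varepsilon$ or $\beta$. Take $\varepsilon=1/(100C_0)$, $\beta=1/M$ and $m=\lceil\varepsilon\beta N\rceil$. The right side is at most $(e^2C_0/\beta)^m$. For large $N$, the binomial coefficient is at least $(N/m)^{m-1}\ge(50C_0/\beta)^{m-1}$. So the sum over $G_N$ is at most $Ce^{-m}\le Ce^{-\varepsilon\beta N}$. We may take $\varepsilon_0=\varepsilon/2$.
\end{proof}

\subsection{Bridges}

The next construction is modelled on Kesten's decomposition of self-avoiding walks into irreducible bridges \cite{Kes}. Fix $\Lambda\ge1$ and $x\in\cS$. Two indices $i\ne j$ in $\{0,\dots,n(x)\}$ are \emph{linked} if every point of $x_iFo$ is within $\Lambda|i-j|$ of every point of $x_jFo$. If $i<j<j'$ and $j$ is linked to both $i$ and $j'$, then $i$ is linked to $j'$. An index $j$ is \emph{regular} if, in every interval of indices of the form $[i,j)$ or $(j,i]$, at least half of the indices are linked to $j$. A regular index stays regular in any factor that contains it. We call $x$ a \emph{bridge} if $n(x)\ge1$ and both $0$ and $n(x)$ are regular.

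\begin{lem}\label{lem:regular}
Any two regular indices are linked. If $j$ is regular in $x$, then every index that is regular in one of the factors $x_j$ and $x_j^{-1}x$ is regular in $x$.
\end{lem}

\begin{proof}
Suppose that $i<j$ are regular and not linked. Then the $j-i-1$ indices between them include two disjoint sets of size at least $(j-i)/2$, which is absurd. Now let $j$ be regular in $x$, and let $i<j$ be regular in the factor $x_j$. By the first part, applied to that factor, $i$ is linked to $j$. So $i$ is linked to every later index linked to $j$, and it is regular in $x$. The other case is symmetric.
\end{proof}

The proof of the next lemma follows a familiar pattern, see \cite{MS}.

\begin{lem}\label{lem:cut}
There exists $C_\Lambda$ such that, if $j_0$ is a regular index of a bridge $x$, then every geodesic $\gamma$ from $o$ to $xo$ passes within $C_\Lambda$ of $x_{j_0}o$.
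\end{lem}

\begin{proof}
Let $h$ be given by Lemma~\ref{lem:close} for $\varepsilon=1/(4\Lambda)$. We may assume that the gate of index $j_0$ is not $h$-close to $\gamma$. Let $i<j_0<j$ be the nearest indices that are linked to $j_0$ and whose gates are $h$-close to $\gamma$. They exist, because $0$ and $n(x)$ have these properties. Join $x_io$ to $x_jo$ by a path $\gamma'$ that follows $\gamma$ apart from two segments of length at most $h$. Its length is at most $\Lambda(j-i)+4h$.

At least $(j-i)/2-2$ indices strictly between $i$ and $j$ are linked to $j_0$. Their gates are not $h$-close to $\gamma$. Only boundedly many of them are $h$-close to $\gamma'$, since these are $2h$-close to one of its endpoints. Lemma~\ref{lem:close} gives $(j-i)/2\le(j-i)/4+C$, with $C$ depending on $\Lambda$. So $j-i$ is bounded, and $d(x_{j_0}o,\gamma)\le h+\Lambda(j-i)$.
\end{proof}

\begin{lem}\label{lem:many}
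For every $\varepsilon>0$ there exists $h$ such that the following holds for all large $\Lambda$. Let $x\in\cS$, and let $\gamma$ be a path of length $\ell$ from $o$ to $xo$. All but at most $16\varepsilon\ell$ indices are regular and have a gate $h$-close to $\gamma$.
\end{lem}

\begin{proof}
We may assume $n(x)\ge1$. Lemma~\ref{lem:close} gives a set $\mathcal X$ of at most $\varepsilon\ell$ indices and times $t_0\le\dots\le t_{n(x)}=\ell$ such that the gate of each index $j\notin\mathcal X$ is $h$-close to $\gamma(t_j)$. Call an interval $[i,j]$, with $i<j$, \emph{bad} if
\[
|\mathcal X\cap[i,j]|+\varepsilon(t_j-t_i)>(j-i)/2 .
\]
The union of the bad intervals contains $\mathcal X$. It has a subcover of multiplicity at most two, so it has at most $16\varepsilon\ell$ elements. An index outside this union is regular as soon as $\Lambda\ge2h+1/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alphabet} under \textup{(B)}]
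Take $h$ and $\Lambda$ from Lemma~\ref{lem:many} with $\varepsilon=\varepsilon_0/16$. Let $\Sigma_\Lambda$ be the set of bridges that have exactly two regular indices. Any given element of $\Sigma$ lies in $\Sigma_\Lambda$ for large $\Lambda$. Since $G$ is finitely generated, we may assume that $\Sigma_\Lambda$ generates $G$.

By Lemma~\ref{lem:regular}, a product of bridges is a bridge, and its regular indices are those of the factors. Conversely, cutting a bridge at all its regular indices writes it as a product of elements of $\Sigma_\Lambda$. So $\Sigma_\Lambda$ is an alphabet with $q=|F|$, and $\Sigma_\Lambda^*$ consists of $1$ and the bridges. Lemma~\ref{lem:cut} gives (AA1).

It remains to prove (AA2). Put $\mathcal T=\{x:n(x)\le\varepsilon_0|x|+C_1\}$ for a large $C_1$. Let $x\in\cS$, and let $\gamma$ be a geodesic from $o$ to $xo$. If no regular index has a gate $h$-close to $\gamma$, then $x\in\mathcal T$ by Lemma~\ref{lem:many}. Otherwise let $i$ be the first such index. Apply Lemma~\ref{lem:many} to $x'=x_i$ and to the path that follows $\gamma$ and then a segment of length at most $h$ ending at $x'o$. An index $i'<i$ that is regular in $x'$ is regular in $x$, so its gate is not $h$-close to $\gamma$. Only boundedly many gates are $h$-close to the final segment. Hence $x'\in\mathcal T$.

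The index $0$ is regular in $x'^{-1}x$. Choose a geodesic for this element, and cut at the last regular index whose gate is $h$-close to it. The symmetric argument gives
\[
x=x'yx'',\qquad x',x''\in\mathcal T,\quad y\in\Sigma_\Lambda^*,\qquad|x'|+|y|+|x''|\le|x|+4h .
\]
By Lemmas~\ref{lem:gates} and~\ref{lem:few}, (AA2) holds with $\chi$ a multiple of the restriction of $w$ to $(P\mathcal T\cup\mathcal TP)^{\pm1}$.
\end{proof}

\section{Growth of subgroups}\label{sec:growth}

\subsection{Case $\omega(H)<\omega(G)$}

\begin{proof}[Proof of Theorems~\ref{th:green} and~\ref{th:gap}]
By Proposition~\ref{prop:alphabet}, we can apply Proposition~\ref{prop:criterion}. Taking for $v$ the indicator function of the coset $H$ gives Theorem~\ref{th:green}.

Assume (B) and $\lambda_S(H)>0$. We have $\|v\|_S^2\le\|v\|^2/\lambda_S(H)$. The operator $\mathsf A$ is symmetric and has non-negative entries, so $\|\mathsf A\|\le C/\lambda_S(H)$. By Proposition~\ref{prop:taylor}, $\scrP_H(\omega(G)-c\lambda_S(H))<\infty$ for small $c$. Since $\omega(G)>0$ and $\lambda_S(H)\le4|S|$, we may assume that this exponent is positive. It is then at least $\omega(H)$.
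\end{proof}

\subsection{Case $\omega(H)=\omega(G)$}

For normal subgroups, the next statement is due to Roblin \cite{Rob} in $\mathrm{CAT}(-1)$ spaces and to Coulon \cite{Cou} in proper spaces with a strongly contracting element.

\begin{prop}\label{prop:coam}
Assume \textup{(A)} or \textup{(B)}. If $H$ is co-amenable, then $\omega(H)=\omega(G)$.
\end{prop}

\begin{proof}
Let $n$ be large and $Z=\Stab_G(o,n)\setminus E$. Let $\kappa$ be the law of $k^ixk^j$, where $x$ is uniform in $Z$ and $i,j$ are uniform in $\{-2,\dots,2\}$, all independent. The measure $\kappa$ is symmetric, and its atoms are at most $1/|Z|$. By F\o lner's criterion there is a finite non-empty $V\subset G/H$ with $\sum_{y\in V}\kappa\{x:xy\in V\}\ge\frac45|V|$. Take $V$ minimal. Removing $y$ lowers the sum by at most $2\kappa\{x:xy\in V\}$, so $\kappa\{x:xy\in V\}\ge\frac25$ for every $y\in V$.

Fix $y_0\in V$, and let $x_1,\dots,x_m$ be independent with law $\kappa$. By (S4), given $x_j$, the inequality $d_A(x_{j+1}^{-1}A,x_jA)>\Theta$ fails with probability at most $\frac15$. So at least $(|Z|/5)^m$ sequences satisfy all these inequalities and have $x_j\cdots x_1y_0\in V$ for every $j$.

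Let $x=x_m\cdots x_1$ be the product of such a sequence. By (S2), $x_mA$ lies on $[A,xA]$. By (S5), given $x$, there are at most $Cn$ choices for $x_mA$ and then at most $Cn$ for $x_m$. By induction, at most $(Cn)^{2m}$ sequences have the same product. The products have length at most $m(n+C)$ and lie in a fixed finite union of sets $uHu'$. Letting $m\to\infty$ gives $\omega(H)\ge\log(|Z|/(Cn^2))/(n+C)$. Now take the upper limit in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
If $H$ is not co-amenable, it is transient, because $R_S\le1/\lambda_S$. If $H$ is transient, then $\scrP_H(\omega(G))<\infty$ by Theorem~\ref{th:green}, and divergence gives $\omega(H)<\omega(G)$. The remaining implication is Proposition~\ref{prop:coam}.
\end{proof}

\subsection{Quasi-convex subgroups}

\begin{prop}\label{prop:qc}
Let $(G,X,\scrP)$ be a non-virtually cyclic path system group with a constricting element. Let $H$ be a subgroup of infinite index such that $Ho$ is $\eta$-quasi-convex, with $\eta\ge1$. Then $H$ is not co-amenable. If the action is geometric and $S$ generates $G$, then
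\[
\lambda_S(H)\ge\frac{c}{\eta\,|\Stab_G(o,\eta)|},
\]
where $c$ does not depend on $H$ or $\eta$.
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:facts}. Let $B=bA\ne A$. By (2) and (3), there is $r$ such that every $p\in X$ has $|\pi_A(p)-o|\le r$ or $|\pi_B(p)-o|\le r$. Put $U_A=\{p:|\pi_A(p)-o|\le r+\delta\}$, and define $U_B$ likewise. By (1), there are powers $k$ of $g$ and $l$ of $bgb^{-1}$ such that the sets $k^iU_A$, $i\in\mathbb Z$, are pairwise disjoint, and so are the sets $l^iU_B$.

Let $V_A$ be the set of cosets $xH$ with $xHo\subset U_A$, and define $V_B$ likewise. Let $V$ be the set of all other cosets. If $xH\in V$, then two points of $xHo$ have projections on $A$, or on $B$, that are more than $\delta$ apart, one of them being within $r$ of $o$. Constriction and quasi-convexity give $d(o,xHo)\le\eta+r+\delta$. So every coset in $V$ meets $\Stab_G(o,\eta+r+\delta)$.

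Let $S$ be finite with $k,l\in\langle S\rangle$. Let $\phi\in\ell^2(G/H)$ and $\En=\En_S(\phi)$. For some $0\le i<16$ we have $\|\phi\one_{k^iV_A}\|\le\frac14\|\phi\|$, whence $\|\phi\one_{V_A}\|\le\frac14\|\phi\|+C\sqrt\En$. The same holds for $V_B$. Therefore
\begin{equation}\label{eq:hardy}
\|\phi\|\le2\|\phi\one_V\|+C\sqrt\En .
\end{equation}

The elements $lk$ and $lk^2$ send $U_A$ to disjoint subsets of $U_A$. So for $y\in V_A$, the $2^n$ cosets $uy$ with $u\in\{lk,lk^2\}^n$ are distinct. Let $a_n$ be the mean of $\phi$ over them. By Cauchy--Schwarz, $a_n\to0$ and $|a_{n+1}-a_n|\le C2^{-n/2}\sqrt\En$. Hence $|\phi|\le C\sqrt\En$ on $V_A$, and likewise on $V_B$.

The set $V$ is finite and $G/H$ is infinite. So we may choose $S$ such that every coset in $V$ is joined to $V_A\cup V_B$ in the Schreier graph. Then \eqref{eq:hardy} gives $\lambda_S(H)>0$.

Suppose that the action is geometric and that $S$ generates $G$. Then $V$ lies in a ball of radius $C\eta$ of the infinite connected Schreier graph. So every $y\in V$ is joined to $V_A\cup V_B$ by a simple path of length at most $C\eta$, and Cauchy--Schwarz gives $\phi(y)^2\le C\eta\En$. Moreover $|V|\le C|\Stab_G(o,\eta)|$. We conclude with \eqref{eq:hardy}.
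\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qc}]
The inequality follows from Theorem~\ref{th:gap} and Proposition~\ref{prop:qc}.

For optimality, let $G$ be free on $S=\{a,b\}$. Grigorchuk's formula \cite{Gri} states that
\begin{equation}\label{eq:grig}
\lambda_S(H)=4-\alpha-3/\alpha,\qquad\alpha=\max\{e^{\omega(H)},\sqrt3\},
\end{equation}
so that $\omega(G)-\omega(H)\asymp\lambda_S(H)$. Take a path $v_{-n},\dots,v_n$ of $a$-edges, with a $b$-loop at every $v_i$ with $i\ne0$. Attach at $v_0$ the tree of reduced words of length at most $n$ that begin with $b^{\pm1}$. Give each leaf of this tree its three missing edges by joining it to its image under $a\mapsto a^{-1}$, $b\mapsto b^{-1}$.

The resulting graph is folded and is not a cover of the rose. So its fundamental group $H$ at $v_0$ has infinite index, and $Ho$ is $(n+1)$-quasi-convex. Let $\phi$ equal $1$ on the tree, $1-|i|/n$ at $v_i$, and $0$ on the rest of the Schreier graph. Then $\En_S(\phi)=2/n$ and $\|\phi\|^2\ge3^n$. Hence $\omega(G)-\omega(H)\le C/(n3^n)$, while $|\Stab_G(o,n+1)|\asymp3^n$.
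\end{proof}

\section{A divergent normal subgroup of full growth rate}\label{sec:counter}

This section proves Theorem~\ref{th:counter} and does not depend on the previous ones. For non-negative functions on a countable group $G$, put $\check\alpha(x)=\alpha(x^{-1})$ and $(\alpha\star\beta)(x)=\sup_{yz=x}\alpha(y)\beta(z)$. Norms are now $\ell^1$ norms, so that $\|\alpha\star\beta\|\le\|\alpha\|\|\beta\|$. In products, a group element stands for its Dirac mass.

\subsection{Hiding a junction}

The following lemma uses a rapidly increasing sequence of scales, in the spirit of \cite{KV}.

\begin{lem}\label{lem:hide}
Let $N$ be a non-amenable normal subgroup of $G$, let $U\subset G$ be finite, and let $\varepsilon>0$. There is a finitely supported probability measure $q$ on $N$ with $\|\check q\star u\star q\|\le\varepsilon$ for all $u\in U$.
\end{lem}

\begin{proof}
Let $\kappa$ be a symmetric probability measure with support $N$, and put $\beta_L=\frac1L\sum_{0\le i<L}\kappa^{*i}$. We claim that every probability measure $\sigma$ on $N$ satisfies
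\begin{equation}\label{eq:absorb}
\lim_{L'\to\infty}\limsup_{L\to\infty}\|\beta_L*\sigma*\beta_{L'}-\beta_L\|=0 .
\end{equation}
It suffices to treat a Dirac mass $v$. Take $L'$ independent steps of law $\kappa$, and replace a uniformly chosen one by $v$. The new law has density $\#\{\text{steps equal to }v\}/(L'\kappa(v))$, which tends to $1$ in $L^1$. Thus
\[
\Big\|\frac1{L'}\sum_{0\le i<L'}\kappa^{*(L'-1-i)}*v*\kappa^{*i}-\kappa^{*L'}\Big\|\to0 .
\]
Convolve on the left with $\beta_L$ and use $\|\beta_L*\kappa^{*j}-\beta_L\|\le2j/L$. This proves the claim.

We may assume that $U$ is symmetric and non-empty. Let $D$ be a large integer, let $\delta=D^{-2}$, and let $u_1,\dots,u_D$ run periodically through $U$. Define probability measures on $N$ by
\[
\zeta_m=\beta_{L_m}*t_m*u_m^{-1}*\beta_{L'_m}*u_m,\qquad q_m=\zeta_m*\dots*\zeta_D,
\]
where $t_m$ belongs to a finite set $T_m\subset N$. We choose $L_1,T_1,L'_1,L_2,T_2,L'_2,\dots$ in this order, and then $t_D,\dots,t_1$, so that the following hold.
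\begin{enumerate}[label=(\roman*)]
\item $\|\check q_{n'}*u_m*q_n-\check q_{n'}*u_m*q_{m+1}\|\le\delta$ whenever $n\le m<n'$.
\item $\|\min\{q_m,q_{m'}\}\|\le\delta$ whenever $m<m'$.
\end{enumerate}

For (i), note that $\check q_{n'}$ ends with the factor $\beta_{L_{n'}}$, and that
\[
u_m*q_n=\sigma*\beta_{L'_m}*u_m*q_{m+1},\qquad\sigma=u_m*\zeta_n*\dots*\zeta_{m-1}*\beta_{L_m}*t_m*u_m^{-1}.
\]
Since $N$ is normal, $\sigma$ is supported in $N$. When $L'_m$ is chosen, only finitely many measures $\sigma$ are possible. By \eqref{eq:absorb}, it is enough to take $L'_m$ large, and then all later $L_{n'}$ large.

For (ii), let $P$ be a finite set with $\beta_{L_m}(P)\ge1-\delta/2$. Since $N$ is non-amenable, some finitely supported probability measure on $N$ acts on $\ell^2(N)$ with norm at most $\delta/(2D|P|)$. Let $T_m$ be its support. Write $q_m=\beta_{L_m}*t_m*r$. Neither $r$ nor $q_{m'}$ depends on $t_m$, and
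\[
\|\min\{q_m,q_{m'}\}\|\le\frac\delta2+\sum_{x\in P}\big\langle t_m\sqrt r,\ x^{-1}\sqrt{q_{m'}}\big\rangle .
\]
The total of these inner products over $x\in P$ and $m'>m$ has mean at most $\delta/2$ as $t_m$ varies. So a suitable $t_m$ exists.

Put $\bar q=\max_mq_m$. By (ii), $\|\bar q\|\ge D-1$. For $u\in U$ we have
\[
\check{\bar q}\star u\star\bar q\le\max_{n,n'}\ \check q_{n'}*u*q_n .
\]
By (i), for fixed $n'$, each measure on the right with $n\le n'$ is within $\delta$ of one with $n'-|U|<n\le n'$. Taking inverses and using $u^{-1}\in U$ gives the same for $n\ge n'$. So the maximum has mass at most $2|U|D+\delta D^2=2|U|D+1$. Restrict $\bar q$ to a finite set of mass at least $D-2$ and normalise. The result $q$ satisfies $\|\check q\star u\star q\|\le(2|U|D+1)/(D-2)^2$, which is at most $\varepsilon$ for large $D$.
\end{proof}

\subsection{The action}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
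Let $G$ be free on $a$, $b$ and a finite non-empty set of letters standing for generators of $\Gamma$. Let $g$ be one of these letters. Let $N$ be the kernel of the map $G\to\Gamma$ that kills $a$ and $b$. Write $|\cdot|_0$ for the word length, and fix $s\ge1$ such that $w_0=e^{-s|\cdot|_0}$ is summable.

\emph{Step 1: the length function.} We construct symmetric summable functions $w_0\le w_1\le\dots\le1$ with $w_k\star w_k=w_k$. Suppose that $w=w_{k-1}$ is given. Choose a finite set $U$ outside which $w$ has mass at most $1/10$. Apply Lemma~\ref{lem:hide} with $\varepsilon=1/(10\|w\|)$. Then $\|\check q\star w\star q\|\le1/5$. Let $Q$ be the support of $q$, and let $R$ be an integer that is large in terms of all previous choices.

There is a set $Y$ of positive words of length $R$ in $a,b$, with $\log|Y|=R\log2+O(1)$, such that $(x,y,x')\mapsto xyx'^{-1}$ is injective on $Q\times Y\times Q$. Here and below $O(1)$ depends on $q$ but not on $R$. Indeed, the $y$ for which injectivity fails on $Q\times\{y\}\times Q$ lie in finitely many cosets of cyclic subgroups, and each $y$ conflicts with at most $|Q|^4$ others. Put
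\[
p_k=q\star\frac{\one_{Y\cup Y^{-1}}}{|Y|}\star\check q,\qquad w_k=\sup_{n\ge0}\ w\star(p_k\star w)^{\star n}.
\]
The function $p_k$ is symmetric and supported in $N$, and $1\le\|p_k\|\le2$. The term of index $n\ge1$ contains $n-1$ factors $\check q\star w\star q$, so its mass is at most $2\|w\|^2(2/5)^{n-1}$. Hence $w_k$ is summable.

For $t\ge1+1/k$ we have $\|p_k^t\|\le2|Y|^{-1/k}$. Taking $R$ large, we can therefore arrange that $\|w_k^t\|\le\|w_{k-1}^t\|+2^{-k}$ for all such $t$, and that the $p_k$ have disjoint supports. Put $|x|=-\log\sup_kw_k(x)$. Then
\[
\sum_{x\in G}e^{-t|x|}<\infty\quad\text{for all }t>1,\qquad\sum_{x\in N}e^{-|x|}\ge\sum_k\|p_k\|=\infty .
\]
It remains to realise $|\cdot|$ on a path system group with a constricting element.

\emph{Step 2: the space.} Let $T$ be the Cayley tree with edges of length $s$, and let $o$ be the vertex $1$. For every stage, every $(x,y,x')\in Q\times Y\times Q$ and every $z\in G$, join $z$ to $z'=zxyx'^{-1}$ by an arc of length $\log(|Y|/(q(x)q(x')))=R\log2+O(1)$. In the resulting graph, the distance from $o$ to $uo$ is $|u|$ for every $u\in G$.

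Starting from $z$, mark off edges of lengths $2^is$ on the arc, for $1\le i\le|x|_0$. Join the $i$-th new vertex to $zx_{[i]}$, where $x_{[i]}$ is the prefix of $x$ of length $i$, by a \emph{rung} of length $(2^{i+1}-2+i)s$. This is the length of an existing path through $z$, so no distance changes. Do the same from $z'$ with $x'$. Let $X$ be the metric graph obtained. Only finitely many edge lengths occur below any bound, so $X$ is geodesic. The action of $G$ is proper, by Step~1.

The union $T'$ of $T$ and the rungs is a spanning tree. Call the other edges \emph{chords}. The endpoints of a chord of length $\lambda$ are at distance between $\lambda$ and $4s\lambda$ in $T'$. For a chord of length $2^is$, this distance is $(3\cdot2^i+2i-4)s$. For the middle chord of an arc it is $sR+O(1)$, while $\lambda=R\log2+O(1)$ and $R$ is large. Hence $d_{T'}\le4s\,d_X$ on $T'$. Moreover, the geodesic of $T'$ between the endpoints of a chord contains at most one edge labelled $g$.

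\emph{Step 3: the path system.} A \emph{foot} of $p\in X$ is $p$ itself if $p\in T'$, and otherwise an endpoint of its chord that is nearest along the chord. Let $\scrP$ consist of the subsegments of chords, together with the following paths. If $p$ and $p'$ are not in the same open chord, go from $p$ to a foot, follow the geodesic of $T'$ to a foot of $p'$, and go on to $p'$. This family is $G$-invariant, is closed under subpaths, and joins any two points.

The endpoints of a chord of length $\lambda$ are at distance at least $\lambda/(4s)$ in $X$. So a subsegment from $p$ to $p'$ has length at most $4s|p-p'|$. In a path of the second kind, the two end parts have total length at most $|p-p'|$, so the feet are within $2|p-p'|$ of each other. Its length is thus at most $(1+8s)|p-p'|$. Hence $(G,X,\scrP)$ is a path system group.

Let $A\subset T$ be the axis of $g$, and let $\pi_A(p)$ be the projection to $A$, in $T'$, of a chosen foot of $p$. The endpoints of a chord have projections within $s$ of each other. Suppose that $|\pi_A(p)-\pi_A(p')|>2s$. Then a path of $\scrP$ from $p$ to $p'$ is of the second kind, and its two feet have distinct projections. It passes through these projections, hence within $s$ of $\pi_A(p)$ and $\pi_A(p')$. So $A$ is $2s$-constricting, and $g$ is a constricting element.
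\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACT} G.~Arzhantseva, C.~Cashen and J.~Tao. Growth tight actions. \emph{Pacific J. Math.} 278 (2015).
\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara. Constructing group actions on quasi-trees and applications to mapping class groups. \emph{Publ. Math. IH\'ES} 122 (2015).
\bibitem{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto. Acylindrical actions on projection complexes. \emph{Enseign. Math.} 65 (2019). arXiv:1711.08722.
\bibitem{CR} P.~Carrasco and F.~Rodriguez-Hertz. Thermodynamic formalism for quasimorphisms: bounded cohomology and statistics. arXiv:2504.06054.
\bibitem{CRSZ} M.~Cordes, J.~Russell, D.~Spriano and A.~Zalloum. Regularity of Morse geodesics and growth of stable subgroups. \emph{J. Topol.} 15 (2022).
\bibitem{Cou} R.~Coulon. Patterson--Sullivan theory for groups with a strongly contracting element. arXiv:2206.07361.
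\bibitem{CDS} R.~Coulon, F.~Dal'Bo and A.~Sambusetti. Growth gap in hyperbolic groups and amenability. \emph{Geom. Funct. Anal.} 28 (2018).
\bibitem{CDST} R.~Coulon, R.~Dougall, B.~Schapira and S.~Tapie. Twisted Patterson--Sullivan measures and applications to amenability and coverings. arXiv:1809.10881.
\bibitem{DFW} F.~Dahmani, D.~Futer and D.~Wise. Growth of quasiconvex subgroups. \emph{Math. Proc. Cambridge Philos. Soc.} 167 (2019).
\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin. Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. \emph{Mem. Amer. Math. Soc.} 245 (2017).
\bibitem{DOP} F.~Dal'Bo, J.-P.~Otal and M.~Peign\'e. S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis. \emph{Israel J. Math.} 118 (2000).
\bibitem{DY} L.~Ding and W.~Yang. Growth gaps and exponential genericity in acylindrically hyperbolic groups. arXiv:2607.25578.
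\bibitem{Gri} R.~Grigorchuk. Symmetrical random walks on discrete groups. In \emph{Multicomponent random systems}, Dekker, 1980.
\bibitem{HL} S.~Han and Q.~Liu. Growth rate gap for stable subgroups. arXiv:2412.11244.
\bibitem{Hut} T.~Hutchcroft. Percolation on hyperbolic graphs. \emph{Geom. Funct. Anal.} 29 (2019).
\bibitem{Jae} J.~Jaerisch. Recurrence and pressure for group extensions. arXiv:1205.4490.
\bibitem{KV} V.~Kaimanovich and A.~Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11 (1983).
\bibitem{Kes} H.~Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4 (1963).
\bibitem{Leg} X.~Legaspi. Growth of quasi-convex subgroups in groups with a constricting element. arXiv:2206.06749.
\bibitem{LS} T.~Lyons and D.~Sullivan. Function theory, random paths and covering spaces. \emph{J. Differential Geom.} 19 (1984).
\bibitem{MS} P.~Mathieu and A.~Sisto. Deviation inequalities for random walks. \emph{Duke Math. J.} 169 (2020).
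\bibitem{MW} M.~Maxwell and M.~Woodroofe. Central limit theorems for additive functionals of Markov chains. \emph{Ann. Probab.} 28 (2000).
\bibitem{Osin} D.~Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{Rag} K.~Ragosta. Growth rates, stable subgroups, and regular languages. arXiv:2607.01872.
\bibitem{Rees} M.~Rees. Checking ergodicity of some geodesic flows with infinite Gibbs measure. \emph{Ergodic Theory Dynam. Systems} 1 (1981).
\bibitem{Rob} T.~Roblin. Un th\'eor\`eme de Fatou pour les densit\'es conformes avec applications aux rev\^etements galoisiens en courbure n\'egative. \emph{Israel J. Math.} 147 (2005).
\bibitem{Sis} A.~Sisto. Contracting elements and random walks. \emph{J. Reine Angew. Math.} 742 (2018).
\bibitem{Sta} M.~Stadlbauer. An extension of Kesten's criterion for amenability to topological Markov chains. \emph{Adv. Math.} 235 (2013).
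\bibitem{Yang} W.~Yang. Statistically convex-cocompact actions of groups with contracting elements. \emph{Int. Math. Res. Not.} 2019, no.~23.
\end{thebibliography}

\end{document}
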